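\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Interpolation between standard and fractional diffusion]{A short proof of the interpolation between standard and fractional diffusion of energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a harmonic lattice field perturbed by two Brownian noises, one conserving energy and volume, and a weak one conserving energy alone. Bernardin, Gon\c{c}alves, Jara and Simon proved that, when the weak noise has critical strength, the equilibrium energy fluctuations converge to an Ornstein-Uhlenbeck process whose drift interpolates between the Laplacian and a skew $3/2$-stable generator. We give a short, self-contained proof of this theorem. Given the noise, the energy field is a quadratic form of Gaussian variables, and a rank bound shows that its conditional covariance is asymptotically deterministic. Both tightness and the Gaussian limit then follow from the two-point function, which we obtain from a difference equation on the half-line.
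\end{abstract}

\maketitle

\section{Introduction}

Harmonic chains with conservative noise are among the few systems for which anomalous heat conduction can be established rigorously \cite{BBO}. In dimension one, their behavior is dictated by the conservation laws. If the momentum is conserved together with the energy, the latter obeys a fractional heat equation of order $3/2$ \cite{JKO}. The same exponent was found in \cite{BGJ} for the lattice field model of Bernardin and Stoltz \cite{BS}, whose second conserved quantity is called the \emph{volume}. An additional noise which breaks the conservation of volume brings back normal diffusion, unless it is too weak \cite{BGJSS}.

The transition between the two regimes was identified by Bernardin, Gon\c{c}alves, Jara and Simon \cite{BGJS}. At the space scale $n$, it occurs when the additional noise has strength $a/n$. The purpose of this note is to give a simpler proof of their theorem.

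\subsection*{Energy fluctuations}

The main result of \cite{BGJS} says that, in the time scale $n^{3/2}$, the energy fluctuation field converges as a distribution-valued process to a stationary Ornstein-Uhlenbeck process. The drift of the limit is given by the operator $\mc L$ of symbol
\begin{equation}\label{eq:psi}
\Psi(\xi)=-\frac{1}{2\sqrt{3\lambda}}\;\frac{\xi^2}{\sqrt{a+i\xi/2}},\qquad \xi\in\bb R,
\end{equation}
where $\lambda$ is the strength of the volume conserving noise and the square root is the principal one.

The proof in \cite{BGJS} goes through a martingale problem. The energy field is corrected by a two-dimensional quadratic field, an idea introduced in \cite{BGJ} and used again in \cite{BGJ2}; see \cite{GH} for related results on anharmonic chains. This requires an expansion of the generator in two variables, a replacement lemma and a second corrector. One must then compute the means and the variances of several quadratic variations, in order to apply a martingale central limit theorem. Of all this, we only keep the profile of the first corrector.

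\subsection*{A sketch of the proof}

The dynamics is linear and conserves energy. Hence the configuration at time $t$ is the image of the Gaussian initial configuration by a random orthogonal matrix, which depends only on the noise. Given the noise, any linear combination of values of the energy field is a Gaussian quadratic form with eigenvalues $\mc O(n^{-1/2})$, and is therefore almost normal. Its conditional variance is random, but each Brownian motion acts through a matrix of rank two, and this forces the variance to concentrate (Lemma \ref{lem:self}). The same lemma turns a second moment bound on time increments into an eighth moment bound, which gives tightness.

We are left with the two-point function, which solves a deterministic linear equation. By reflection symmetry, the action of the noise on a Fourier mode can be replaced by its action on the zero mode. The latter is read off from one $3\times3$ and one $2\times2$ commutator. The resulting equation lives on the half-line, and we solve it asymptotically by testing it against one exponential sequence.

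Several of these tools have a history. The fact that a noisy harmonic dynamics preserves mixtures of Gaussian measures was used for moment bounds in \cite{Sim}. Matrices evolving by conjugation with a Brownian unitary flow, and their fluctuations, are studied in the quantum exclusion process \cite{BJ}. Self-averaging of the Wigner function of a chain with velocity flips was recently proved in \cite{KOS}, by means of equations for its second moments. The martingale behind Lemma \ref{lem:self} is the classical interpolation along a semigroup. Our Fourier decomposition is a form of the Wigner function method of \cite{JKO}. Finally, the exponential test sequence is one Fourier mode of the corrector of \cite{BGJS}, and the estimate \eqref{eq:diss} is an elementary counterpart of the $H_{-1}$ bound used there.

Section \ref{sec:prelim} contains the model and the statement, Theorem \ref{theo}. In Section \ref{sec:cond} we condition on the noise, and in Section \ref{sec:corr} we compute the two-point function. Sections \ref{sec:tight} and \ref{sec:charac} deduce tightness and identify the limit. Two routine facts are proved in the appendices. We use no result of \cite{BGJS}. Apart from textbook stochastic calculus \cite{RY}, we only rely on Mitoma's theorem \cite{Mit}.

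\section{Preliminaries}\label{sec:prelim}

\subsection{The model}

Fix $\lambda,a,\beta,T>0$ and set $\gamma_n=a/n$. We introduce antisymmetric matrices indexed by $\bb Z$. The first one is defined by $(K\omega)_x=\omega_{x+1}-\omega_{x-1}$. For $z\in\bb Z$, the matrices $X_z$ and $Y_z$ vanish outside the blocks $\{z-1,z,z+1\}^2$ and $\{z,z+1\}^2$ respectively, where they equal
\[
X=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix},
\qquad
Y=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
Both have rank two. The model of \cite{BGJS} is the diffusion $\omega^n(t)$ on $\bb R^{\bb Z}$ with generator
\[
n^{3/2}\Big(\mc A+\lambda\sum_{z\in\bb Z}\mc X_z^2+\gamma_n\sum_{z\in\bb Z}\mc Y_z^2\Big),
\]
where $\mc A=(K\omega)\cdot\nabla$, $\mc X_z=(X_z\omega)\cdot\nabla$ and $\mc Y_z=(Y_z\omega)\cdot\nabla$.

Let $\{J_\alpha\}$ be the collection of all the matrices $n^{3/4}\sqrt\lambda\,X_z$ and $n^{3/4}\sqrt{\gamma_n}\,Y_z$, and let $\{W^\alpha\}$ be independent standard Brownian motions, which we call the \emph{noise}. Then $\omega^n$ is the solution of the It\^o system
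\begin{equation}\label{eq:sde}
d\omega=\Big(n^{3/2}K+\sum_\alpha J_\alpha^2\Big)\omega\,dt+\sqrt2\sum_\alpha J_\alpha\omega\,dW^\alpha .
\end{equation}
The initial condition is independent of the noise and follows the Gibbs measure: the variables $\omega_x^n(0)$ are independent centered Gaussians of variance $\beta^{-1}$. Each coordinate of \eqref{eq:sde} contains a bounded number of terms. By Gronwall's lemma, there is thus at most one solution with $\sup_{x}\sup_{t\le T}\bb E[\omega_x(t)^2]<\infty$. Lemma \ref{lem:flow} provides it.

\subsection{The fluctuation field}

For $\varphi$ in the real Schwartz space $\mc S(\bb R)$, let
\[
\mc E^n_t(\varphi)=\tfrac1{\sqrt n}\sum_{x\in\bb Z}\big(\omega^n_x(t)^2-\beta^{-1}\big)\varphi\big(\tfrac xn\big).
\]
By \eqref{eq:sde} and Doob's inequality, $\bb E[\sup_{t\le T}\omega_x^n(t)^2]$ is bounded in $x$. Hence the series $\sum_x(1+x^2)^{-1}\sup_{t\le T}\omega_x^n(t)^2$ converges a.s., and $\mc E^n$ has paths in $\mc C([0,T],\mc S'(\bb R))$.

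\subsection{The Ornstein-Uhlenbeck equation}

We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and the norm of $\bb L^2(\bb R)$, and $\widehat\varphi(\xi)=\int e^{-i\xi y}\varphi(y)\,dy$. Define $\mc L$ by $\widehat{\mc L\varphi}=\Psi\widehat\varphi$, with $\Psi$ as in \eqref{eq:psi}. This is the operator of \cite{BGJS}, where the Fourier variable is $k=\xi/2\pi$. The function $\Psi$ is smooth with polynomially bounded derivatives, $\operatorname{Re}\Psi\le0$, and $\Psi(-\xi)=\overline{\Psi(\xi)}$. So $\mc L$ and $e^{t\mc L}$, $t\ge0$, act on $\mc S(\bb R)$.

Let $\chi=2\beta^{-2}$, let $\mc L^{\rm s}=\frac12(\mc L+\mc L^\star)$, and consider the equation
\begin{equation}\label{eq:OU}
\partial_t\mc E_t=\mc L^\star\mc E_t+\sqrt{2\chi(-\mc L^{\rm s})}\;\mc W_t,
\end{equation}
driven by a space-time white noise $\mc W$.

\begin{definition}\label{def:OU}
A process $\mc E$ with paths in $\mc C([0,T],\mc S'(\bb R))$ is a \emph{stationary solution} of \eqref{eq:OU} if:
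\begin{enumerate}
\item each $\mc E_t(\varphi)$ is a centered Gaussian variable of variance $\chi\|\varphi\|_2^2$;
\item for every $\mc C^1$ map $t\mapsto\varphi_t$ from $[0,T]$ to $\mc S(\bb R)$,
\[
\mc M_t=\mc E_t(\varphi_t)-\mc E_0(\varphi_0)-\int_0^t\mc E_s\big((\partial_s+\mc L)\varphi_s\big)\,ds
\]
is a continuous martingale with $\langle\mc M\rangle_t=2\chi\int_0^t(\varphi_s,-\mc L^{\rm s}\varphi_s)\,ds$.
\end{enumerate}
\end{definition}

\begin{remark}
In the arXiv version of \cite{BGJS} the quadratic variation is printed with $\chi$ in place of $2\chi$. This constant has to be corrected. Indeed, the choice $\varphi_s=e^{(t-s)\mc L}\varphi$ would otherwise give $\mc E_t(\varphi)$ the variance $\frac\chi2(\|\varphi\|_2^2+\|e^{t\mc L}\varphi\|_2^2)$, contradicting (1). The factor is lost in Lemma 3.3 there, when a sum over both sides of the diagonal is replaced by a single integral over a half-plane.
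\end{remark}

The next description is standard. It is proved in Appendix \ref{app:OU}.

\begin{proposition}\label{prop:OU}
A process with paths in $\mc C([0,T],\mc S'(\bb R))$ is a stationary solution of \eqref{eq:OU} if and only if it is centered Gaussian with
\begin{equation}\label{eq:cov}
\bb E\big[\mc E_t(\varphi)\mc E_s(\psi)\big]=\chi\,\big(e^{(t-s)\mc L}\varphi,\psi\big),\qquad s\le t .
\end{equation}
\end{proposition}

We can now state the result.

\begin{theorem}[{\cite[Theorem 2.5]{BGJS}}]\label{theo}
As $n\to\infty$, the processes $\{\mc E_t^n\,;\,t\in[0,T]\}$ converge in law in $\mc C([0,T],\mc S'(\bb R))$ to the stationary solution of \eqref{eq:OU}.
\end{theorem}

By Mitoma's theorem \cite[Theorems 3.1 and 5.3]{Mit}, a sequence $\mc E^n$ of processes with paths in $\mc C([0,T],\mc S'(\bb R))$ converges in law in that space as soon as:
\begin{enumerate}
\item for each $\varphi\in\mc S(\bb R)$, the sequence $\mc E^n_\cdot(\varphi)$ is tight in $\mc C([0,T],\bb R)$;
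\item each vector $(\mc E^n_{t_1}(\varphi_1),\dots,\mc E^n_{t_m}(\varphi_m))$ converges in law.
\end{enumerate}
This holds for the strong topology of $\mc S'(\bb R)$, hence for the weak one. The two conditions are checked in Sections \ref{sec:tight} and \ref{sec:charac}.

Since \eqref{eq:sde} is linear, we may replace $\omega^n$ by $\sqrt\beta\,\omega^n$. From now on $\beta=1$ and $\chi=2$. Constants $C$ may depend on $\lambda,a,T$ and on the test functions, but never on $n$.

\section{Conditioning on the noise}\label{sec:cond}

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and the norm of $\ell^2(\bb Z)$ for vectors, and of $\ell^2(\bb Z^2)$ for matrices. The operator norm is $\|\cdot\|_\op$, the canonical basis of $\ell^2(\bb Z)$ is $\{e_x\}$, and $[A,B]=AB-BA$. Let $\bb H$ be the space of real symmetric matrices with $\|A\|<\infty$. The dependence on $n$ is often omitted.

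\subsection{The orthogonal flow}

The antisymmetry of $K$ and $J_\alpha$ has the following consequence, which is familiar in finite dimension. Appendix \ref{app:flow} gives the proof on $\bb Z$.

\begin{lemma}\label{lem:flow}
For each $y\in\bb Z$, equation \eqref{eq:sde} has a unique $\ell^2(\bb Z)$-valued solution starting from $e_y$. Let $U_t$ be the matrix having these solutions as columns; it is a function of the noise. For $0\le s\le t$:
\begin{enumerate}
\item $U_t$ is a.s.\ an orthogonal operator of $\ell^2(\bb Z)$;
\item $U_tU_s^\top$ has the law of $U_{t-s}$;
\item $\omega^n_x(t)=\sum_yU_t(x,y)\,\omega^n_y(0)$, the series converging in $\bb L^2(\bb P)$.
\end{enumerate}
\end{lemma}

\subsection{The energy field as a quadratic form}

For $A\in\bb H$ let
\[
Q(A)=\sum_{x,y\in\bb Z}A_{x,y}\big(\omega^n_x(0)\omega^n_y(0)-\delta_{x,y}\big).
\]
The series converges in $\bb L^2(\bb P)$, and $\bb E[Q(A)^2]=2\|A\|^2$. For a unit vector $v$ we have $Q(vv^\top)=(\sum_yv_y\omega_y^n(0))^2-1$. Diagonalizing $A$, we get $Q(A)=\sum_k\theta_k(g_k^2-1)$, where the $\theta_k$ are the eigenvalues of $A$ and the $g_k$ are independent standard Gaussians. Two classical bounds follow:
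\begin{equation}\label{eq:gauss}
\bb E\big[Q(A)^8\big]\le C\|A\|^8,\qquad
\Big|\bb E\big[e^{iQ(A)}\big]-e^{-\|A\|^2}\Big|\le C\|A\|_\op\|A\|^2 .
\end{equation}
For the first one, note that the cumulant of order $m\ge2$ is $2^{m-1}(m-1)!\sum_k\theta_k^m$, and that $\sum_k|\theta_k|^m\le\|A\|^m$. For the second one, compare the two products over $k$ factor by factor, using $|\bb E[e^{i\theta(g_k^2-1)}]-e^{-\theta^2}|\le C|\theta|^3$.

Let $D(\varphi)$ be the diagonal matrix with entries $n^{-1/2}\varphi(x/n)$, and set
\[
D_t(\varphi)=U_t^\top D(\varphi)U_t=\tfrac1{\sqrt n}\sum_{x\in\bb Z}\varphi\big(\tfrac xn\big)(U_t^\top e_x)(U_t^\top e_x)^\top .
\]
By Lemma \ref{lem:flow}, conditionally on the noise,
\begin{equation}\label{eq:rep}
\mc E^n_t(\varphi)=Q\big(D_t(\varphi)\big),\qquad
\|D_t(\varphi)\|=\|D(\varphi)\|\le C,\qquad
\|D_t(\varphi)\|_\op\le\tfrac{C}{\sqrt n}.
\end{equation}
The conditional covariance of $\mc E_t^n(\varphi)$ and $\mc E_s^n(\psi)$ is thus $2\langle D_t(\varphi),D_s(\psi)\rangle$. By item (2) of the lemma,
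\begin{equation}\label{eq:Z}
\big\langle D_t(\varphi),D_s(\psi)\big\rangle\overset{\rm law}{=}Z^n_{t-s}(\varphi,\psi)\quad\text{for }s\le t,
\qquad\text{where } Z^n_t(\varphi,\psi):=\big\langle D_t(\varphi),D(\psi)\big\rangle .
\end{equation}

\subsection{Self-averaging of the covariance}

Define
\[
\mathbf S_1A=\sum_z[[A,X_z],X_z],\qquad \mathbf S_2A=\sum_z[[A,Y_z],Y_z],
\]
\[
\mathbf GA=n^{3/2}\big([A,K]+\lambda\mathbf S_1A+\gamma_n\mathbf S_2A\big).
\]
These are difference operators on $\bb Z^2$ of finite range and with bounded coefficients, and they preserve symmetric matrices. Let $\mathbf P_t=e^{t\mathbf G}$. If $v_t$ is an $\ell^2(\bb Z)$-valued solution of \eqref{eq:sde} and $A\in\bb H$, It\^o's formula reads
\begin{equation}\label{eq:ito}
d\langle v_t,Av_t\rangle=\langle v_t,(\mathbf GA)v_t\rangle\,dt+\sqrt2\sum_\alpha\langle v_t,[A,J_\alpha]v_t\rangle\,dW_t^\alpha .
\end{equation}
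Moreover, the maps $A\mapsto[A,K]$ and $A\mapsto[A,J_\alpha]$ are antisymmetric on $\bb H$, so that
\begin{equation}\label{eq:energy}
\tfrac{d}{dt}\|\mathbf P_tA\|^2=-2\sum_\alpha\big\|[\mathbf P_tA,J_\alpha]\big\|^2 .
\end{equation}

\begin{lemma}\label{lem:self}
The mean of $Z_t^n(\varphi,\psi)$ is $\Gamma^n_t(\varphi,\psi):=\langle\mathbf P_tD(\varphi),D(\psi)\rangle$, and
\[
\bb E\Big[\big(Z^n_t(\varphi,\psi)-\Gamma^n_t(\varphi,\psi)\big)^4\Big]
\le\frac{C}{n^2}\Big(\|D(\varphi)\|^2-\|\mathbf P_tD(\varphi)\|^2\Big)^2 .
\]
\end{lemma}

\begin{proof}
Write $A_s=\mathbf P_{t-s}D(\varphi)$ and $B=D(\psi)$. By \eqref{eq:ito}, the process $\langle U_se_y,A_sU_se_y\rangle$, $s\le t$, is a martingale, bounded uniformly in $y$. We multiply it by $B_{y,y}$, which is summable, and add over $y$:
\[
Z^n_t(\varphi,\psi)-\Gamma^n_t(\varphi,\psi)=\sqrt2\sum_\alpha\int_0^t\big\langle[A_s,J_\alpha],\,U_sBU_s^\top\big\rangle\,dW_s^\alpha .
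\]
Since $J_\alpha$ has rank two, $[A_s,J_\alpha]$ has rank at most four. The sum of its singular values is then at most $2\|[A_s,J_\alpha]\|$, whence
\[
\big|\big\langle[A_s,J_\alpha],\,U_sBU_s^\top\big\rangle\big|\le2\,\big\|[A_s,J_\alpha]\big\|\,\|B\|_\op .
\]
The right hand side is deterministic. By \eqref{eq:energy}, the quadratic variation of the stochastic integral is at most
\[
8\|B\|_\op^2\int_0^t\sum_\alpha\big\|[A_s,J_\alpha]\big\|^2ds
=4\|B\|_\op^2\Big(\|D(\varphi)\|^2-\|\mathbf P_tD(\varphi)\|^2\Big).
\]
As $\|B\|_\op^2\le C/n$, the Burkholder-Davis-Gundy inequality gives the claim.
\end{proof}

\section{The energy correlation function}\label{sec:corr}

We have just seen that $\bb E[\mc E^n_t(\varphi)\mc E^n_0(\psi)]=2\Gamma_t^n(\varphi,\psi)$. This section, which is deterministic, proves the following result.

\begin{proposition}\label{prop:corr}
For $\varphi,\psi\in\mc S(\bb R)$ and $t\ge0$,
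\[
\big|\Gamma^n_t(\varphi,\psi)-\Gamma^n_0(\varphi,\psi)\big|\le Ct
\qquad\text{and}\qquad
\lim_{n\to\infty}\Gamma^n_t(\varphi,\psi)=\big(e^{t\mc L}\varphi,\psi\big).
\]
\end{proposition}

\subsection{Plane waves}

Let $\ell^2_{\rm e}$ be the space of complex even sequences in $\ell^2(\bb Z)$, so that $\|h\|^2=|h_0|^2+2\sum_{j\ge1}|h_j|^2$. For $p\in\bb R$ and $h\in\ell^2_{\rm e}$, consider the symmetric matrix with bounded entries
\[
A^{p,h}_{x,y}=e^{ip(x+y)/2}\,h_{y-x}.
\]
Since $[A,K]_{x,y}=A_{x,y-1}-A_{x,y+1}+A_{x-1,y}-A_{x+1,y}$, we have
\[
[A^{p,h},K]=-2i\sin(p/2)\,A^{p,\tau h},\qquad\text{where }(\tau h)_j=h_{j-1}+h_{j+1}.
\]
For $m=1,2$, the operator $\mathbf S_m$ has finite range and commutes with the shift $(x,y)\mapsto(x+1,y+1)$. Therefore $\mathbf S_mA^{p,h}=A^{p,S_m(p)h}$, where $S_m(p)$ is a trigonometric polynomial in $p/2$ with values in the bounded operators of $\ell^2_{\rm e}$. Consequently
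\begin{equation}\label{eq:fiber}
\mathbf P_tA^{p,h}=A^{p,\,e^{tG(p)}h},\qquad
G(p)=n^{3/2}\big(\lambda S_1(p)+\gamma_nS_2(p)-2i\sin(p/2)\,\tau\big).
\end{equation}

The reflection $x\mapsto-x$ of the lattice turns $X_z$ into $-X_{-z}$ and $Y_z$ into $-Y_{-z-1}$, so it commutes with $\mathbf S_1$ and $\mathbf S_2$. It also turns $A^{p,h}$ into $A^{-p,h}$. Thus $S_m(p)$ is even in $p$, and
\begin{equation}\label{eq:even}
\|S_m(p)-S_m(0)\|_\op\le Cp^2 .
\end{equation}
Finally,
\begin{equation}\label{eq:forms}
\langle h,-S_1(p)h\rangle=\big\|[A^{p,h},X_0]\big\|^2,\qquad
\langle h,-S_2(p)h\rangle=\big\|[A^{p,h},Y_0]\big\|^2 .
\end{equation}
It is enough to check this when $h$ has finite support. In that case, apply the identity $\langle A,-\mathbf S_1A\rangle=\sum_z\|[A,X_z]\|^2$ to the restriction of $A^{p,h}$ to $\{1,\dots,N\}^2$, divide by $N$ and let $N\to\infty$; the same argument applies to $\mathbf S_2$. In particular $S_m(p)$ is self-adjoint and nonpositive. Since $\tau$ is self-adjoint, $e^{tG(p)}$ is a contraction.

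\subsection{The noise on the zero mode}

We evaluate \eqref{eq:forms} at $p=0$, that is, for $A_{x,y}=h_{y-x}$. The matrix $[A,X_0]$ is symmetric, and its entries vanish unless one index is in $I=\{-1,0,1\}$. For $j\ge2$, each of its two columns and two rows of index $\pm j$ has squared norm
\[
|h_{j+1}-h_j|^2+|h_j-h_{j-1}|^2+|h_{j+1}-h_{j-1}|^2 .
\]
There remains the block $I\times I$. On it, $A$ is the sum of $(h_0-h_1)\mathrm{Id}$, of the constant matrix with entries $h_1$, and of $(h_2-h_1)E$, where
\[
E=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad
[E,X]=\begin{pmatrix}-2&1&0\\1&0&-1\\0&-1&2\end{pmatrix}.
\]
The first two terms commute with $X$, so this block contributes $12|h_2-h_1|^2$.

In the same way, for each $j\ge2$, two columns and two rows of $[A,Y_0]$ have squared norm $|h_j|^2+|h_{j-1}|^2$. The block $\{0,1\}^2$ equals $\operatorname{diag}(-2h_1,2h_1)$ and contributes $8|h_1|^2$. Adding up, we find
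\begin{equation}\label{eq:dirichlet}
\begin{split}
\langle h,-S_1(0)h\rangle&=8|h_2-h_1|^2+\sum_{j\ge1}\big(8|h_{j+1}-h_j|^2+4|h_{j+2}-h_j|^2\big),\\
\langle h,-S_2(0)h\rangle&=4|h_1|^2+8\sum_{j\ge1}|h_j|^2 .
\end{split}
\end{equation}

Let $\eps=n^{-1/2}$ and $\xi\in\bb R$. We will approximate $G(\xi/n)$ by
\[
H=\lambda\eps^{-3}S_1(0)+\eps^{-1}\big(aS_2(0)-i\xi\tau\big),
\]
which also generates a contraction semigroup. Polarizing \eqref{eq:dirichlet}, and remembering that the sites $j\ge1$ have weight $2$ in the norm, we obtain
\begin{equation}\label{eq:H}
\begin{split}
(Hh)_0&=-\tfrac{2i\xi}{\eps}\,h_1,\\
(Hh)_1&=\tfrac{\lambda}{\eps^{3}}(-10h_1+8h_2+2h_3)-\tfrac1\eps\big(6ah_1+i\xi(h_0+h_2)\big),\\
(Hh)_2&=\tfrac{\lambda}{\eps^{3}}(8h_1-14h_2+4h_3+2h_4)-\tfrac1\eps\big(4ah_2+i\xi(h_1+h_3)\big),\\
(Hh)_j&=\tfrac{\lambda}{\eps^{3}}(2h_{j-2}+4h_{j-1}-12h_j+4h_{j+1}+2h_{j+2})\\
&\qquad-\tfrac1\eps\big(4ah_j+i\xi(h_{j-1}+h_{j+1})\big),\qquad j\ge3 .
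\end{split}
\end{equation}

\subsection{Evolution of one Fourier mode}

\begin{lemma}\label{lem:mode}
Let $c_n(t,\xi)=(e^{tG(\xi/n)}e_0)_0$. For all $t\ge0$ and $\xi\in\bb R$,
\[
|1-c_n(t,\xi)|\le C\xi^2t
\qquad\text{and}\qquad
\lim_{n\to\infty}c_n(t,\xi)=e^{t\Psi(\xi)},
\]
where $C$ depends only on $\lambda$ and $a$.
\end{lemma}

\begin{proof}
Let $u(t)=e^{tH}e_0$. By \eqref{eq:even}, $\|G(\xi/n)-H\|_\op\le C\eps\xi^2$. Both semigroups are contractions, so Duhamel's formula yields $|c_n(t,\xi)-u_0(t)|\le C\eps\xi^2t$. It suffices to prove the two claims for $u_0(t)$.

\smallskip
\emph{The bound.} Let $u_*=\sup_{j\ge1}|u_j|$. Telescoping, we get
\[
u_*^2\le\sum_{j\ge1}|u_{j+1}-u_j|\big(|u_{j+1}|+|u_j|\big)
\le\sum_{j\ge1}\big(\eps^{-1}|u_{j+1}-u_j|^2+\eps|u_j|^2\big).
\]
On the other hand, by \eqref{eq:dirichlet},
\[
-\tfrac d{dt}\|u\|^2=-2\operatorname{Re}\langle u,Hu\rangle\ge16\sum_{j\ge1}\big(\lambda\eps^{-3}|u_{j+1}-u_j|^2+a\eps^{-1}|u_j|^2\big).
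\]
Comparing the two lines and integrating in time,
\begin{equation}\label{eq:diss}
\int_0^tu_*(s)^2\,ds\le C\eps^2\big(1-\|u(t)\|^2\big).
\end{equation}
Note that $1-\|u\|^2\le1-|u_0|^2\le2|1-u_0|$. Since $u_0'=-2i\xi\eps^{-1}u_1$, the Cauchy-Schwarz inequality and \eqref{eq:diss} give
\[
|1-u_0(t)|^2\le4\xi^2\eps^{-2}\,t\int_0^tu_*(s)^2\,ds\le C\xi^2t\,|1-u_0(t)|,
\]
which is the first claim.

\smallskip
\emph{The limit.} Now $\xi$ and $t$ are fixed, and the terms $\mc O(\cdot)$ may depend on them. Set
\[
\kappa=\sqrt{\frac{a+i\xi/2}{3\lambda}},\qquad b=-\frac{i\xi}{12\lambda\kappa}.
\]
Then $\operatorname{Re}\kappa>0$, $12\lambda\kappa^2=4a+2i\xi$ and $-2i\xi b=\Psi(\xi)$. Define $h\in\ell^2_{\rm e}$ by
\[
h_0=1,\qquad h_j=\eps\,b\,e^{-\kappa\eps|j|}\quad(j\ne0).
\]
We have $\sum_j|h_j|=\mc O(1)$ and $\|h-e_0\|^2=\mc O(\eps)$. We insert $h$ in \eqref{eq:H}, using $h_j=\eps b-\eps^2b\kappa j+\mc O(\eps^3)$ for $1\le j\le4$ in the first three lines:
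\begin{align*}
(Hh)_0&=-2i\xi b+\mc O(\eps)=\Psi(\xi)+\mc O(\eps),\\
(Hh)_1&=-\eps^{-1}\big(\lambda b\kappa(-10+16+6)+i\xi\big)+\mc O(1)=\mc O(1),\\
(Hh)_2&=-\eps^{-1}\lambda b\kappa\,(8-28+12+8)+\mc O(1)=\mc O(1),\\
(Hh)_j&=\eps^{-1}\big(12\lambda\kappa^2-4a-2i\xi+\mc O(\eps^2)\big)h_j=\mc O(\eps)\,h_j,\qquad j\ge3 .
\end{align*}
In the last line the factor multiplying $h_j$ does not depend on $j$. Hence the remainder $r=Hh-\Psi(\xi)h$ satisfies
\[
r_0=\mc O(\eps),\qquad\sum_{j\ne0}|r_j|=\mc O(1).
\]
The operators $S_1(0)$, $S_2(0)$ and $\tau$ are real and self-adjoint, so $H$ is symmetric for the bilinear form $h\cdot u=\sum_{j\in\bb Z}h_ju_j$. Therefore
\[
\tfrac d{dt}(h\cdot u)=\Psi(\xi)\,(h\cdot u)+r\cdot u,\qquad h\cdot u(0)=1 .
\]
Using $\operatorname{Re}\Psi\le0$, $|u_0|\le1$ and \eqref{eq:diss}, we deduce that
\[
\big|h\cdot u(t)-e^{t\Psi(\xi)}\big|\le\int_0^t|r\cdot u(s)|\,ds\le\mc O(\eps)+\mc O(1)\int_0^tu_*(s)\,ds=\mc O(\eps).
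\]
The second claim follows, because $|h\cdot u(t)-u_0(t)|\le\|h-e_0\|\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:corr}}

Let $\widehat\varphi_n(\xi)=\frac1n\sum_x\varphi(\frac xn)e^{-i\xi x/n}$. These Riemann sums are uniformly bounded and converge to $\widehat\varphi(\xi)$. Two summations by parts show that $n^2\sin^2(\frac\xi{2n})|\widehat\varphi_n(\xi)|\le C$, and so
\begin{equation}\label{eq:decay}
|\widehat\varphi_n(\xi)|\le\frac C{1+\xi^2},\qquad|\xi|\le\pi n .
\end{equation}
By Fourier inversion, $D(\varphi)=\frac1{2\pi\sqrt n}\int_{-\pi n}^{\pi n}\widehat\varphi_n(\xi)A^{\xi/n,e_0}\,d\xi$ entrywise. Then \eqref{eq:fiber} gives
\[
\Gamma^n_t(\varphi,\psi)=\frac1{2\pi}\int_{-\pi n}^{\pi n}c_n(t,\xi)\,\widehat\varphi_n(\xi)\,\overline{\widehat\psi_n(\xi)}\,d\xi .
\]
The bound of the proposition follows from Lemma \ref{lem:mode} and \eqref{eq:decay}. As $|c_n|\le1$, the limit follows from the same lemma by dominated convergence. \qed

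\section{Tightness}\label{sec:tight}

Fix $\varphi\in\mc S(\bb R)$ and $0\le s\le t\le T$. We abbreviate $D=D(\varphi)$, $Z=Z^n_{t-s}(\varphi,\varphi)$ and $\Gamma=\Gamma^n_{t-s}(\varphi,\varphi)$. By \eqref{eq:energy} and Proposition \ref{prop:corr}, the number $\rho=\|D\|^2-\Gamma$ satisfies
\[
0\le\|D\|^2-\|\mathbf P_{t-s}D\|^2=2\rho-\|D-\mathbf P_{t-s}D\|^2\le2\rho\le C(t-s).
\]
By \eqref{eq:Z}, the variable $\|D_t(\varphi)-D_s(\varphi)\|^2$ has the law of $2\|D\|^2-2Z=2\rho-2(Z-\Gamma)$. We condition on the noise and apply \eqref{eq:rep}, \eqref{eq:gauss} and Lemma \ref{lem:self}:
\begin{align*}
\bb E\Big[\big(\mc E^n_t(\varphi)-\mc E^n_s(\varphi)\big)^8\Big]
&\le C\,\bb E\big[\|D_t(\varphi)-D_s(\varphi)\|^8\big]\\
&\le C\big(\rho^4+n^{-2}\rho^2\big)\le C(t-s)^2 .
\end{align*}
Also $\bb E[\mc E_0^n(\varphi)^2]\le C$. By Kolmogorov's criterion, the sequence $\mc E^n_\cdot(\varphi)$ is tight in $\mc C([0,T],\bb R)$.

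\section{Characterization of the limit}\label{sec:charac}

Fix $0\le t_1\le\dots\le t_m\le T$ and $\varphi_1,\dots,\varphi_m\in\mc S(\bb R)$, and let $A_n=\sum_jD_{t_j}(\varphi_j)$. By \eqref{eq:rep}, we have $\sum_j\mc E^n_{t_j}(\varphi_j)=Q(A_n)$, with $\|A_n\|\le C$ and $\|A_n\|_\op\le Cn^{-1/2}$. Conditioning on the noise and using \eqref{eq:gauss},
\[
\bb E\Big[\exp\Big(i\sum_j\mc E^n_{t_j}(\varphi_j)\Big)\Big]=\bb E\big[e^{-\|A_n\|^2}\big]+\mc O(n^{-1/2}).
\]
For $k\le j$, the scalar product $\langle D_{t_j}(\varphi_j),D_{t_k}(\varphi_k)\rangle$ converges in probability to the constant $(e^{(t_j-t_k)\mc L}\varphi_j,\varphi_k)$, by \eqref{eq:Z}, Lemma \ref{lem:self} and Proposition \ref{prop:corr}. Expanding $\|A_n\|^2$, we see that the expectation above tends to
\[
\exp\Big(-\sum_j\|\varphi_j\|_2^2-2\sum_{k<j}\big(e^{(t_j-t_k)\mc L}\varphi_j,\varphi_k\big)\Big).
\]
Each $\varphi_j$ may be multiplied by an arbitrary real number. So the finite-dimensional distributions of $\mc E^n$ converge to centered Gaussian laws with covariance \eqref{eq:cov}, where $\chi=2$.

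By Section \ref{sec:tight} and Mitoma's theorem, $\mc E^n$ converges in law in $\mc C([0,T],\mc S'(\bb R))$ to a process with these finite-dimensional distributions. By Proposition \ref{prop:OU}, this process is a stationary solution of \eqref{eq:OU}, and any other one has the same law. Theorem \ref{theo} is proved. \qed

\appendix

\section{Construction of the flow}\label{app:flow}

We prove Lemma \ref{lem:flow}, with $n$ fixed. The drift matrix of \eqref{eq:sde} is bounded on $\ell^2(\bb Z)$, and $\sum_\alpha\|J_\alpha v\|^2$ is at most a constant times $\|v\|^2$. Picard's iteration thus gives a unique $\ell^2(\bb Z)$-valued solution for each initial vector.

(1) If $v_t$ and $w_t$ are two such solutions, It\^o's formula and the antisymmetry of $K$ and $J_\alpha$ give $d\langle v_t,w_t\rangle=0$. So the columns of $U_t$ are orthonormal, and $U_t$ is an isometry. In particular $\|U_t^\top e_x\|\le1$, with equality only if $e_x$ lies in the range of $U_t$. The law of $U_t$ is invariant under translations of the lattice, whence
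\[
\bb E\big[\|U_t^\top e_x\|^2\big]=\sum_y\bb E\big[U_t(x,y)^2\big]=\sum_y\bb E\big[U_t(x-y,0)^2\big]=1 .
\]
Therefore the range of $U_t$, which is closed, a.s.\ contains every $e_x$.

(2) Let $U'$ be built in the same way from the noise $W_{s+\cdot}-W_s$. By linearity and uniqueness, $U_t=U'_{t-s}U_s$. Hence $U_tU_s^\top=U'_{t-s}$.

(3) The finite sum $\sum_{|y|\le N}\omega_y^n(0)\,U_te_y$ solves \eqref{eq:sde}. Since $\omega^n(0)$ is independent of the noise, the display above shows that each coordinate of this sum has second moment at most $1$ and converges in $\bb L^2(\bb P)$ as $N\to\infty$. By dominated convergence in time and It\^o's isometry, the limit solves each coordinate of \eqref{eq:sde}. It starts from $\omega^n(0)$ and has bounded second moments, so it is $\omega^n(t)$. \qed

\section{The martingale problem and its covariance}\label{app:OU}

We prove Proposition \ref{prop:OU}. Let $\mc E$ be a stationary solution, and take $\varphi_s=e^{(t-s)\mc L}\varphi$ for $s\le t$, continued affinely for $s>t$. The martingale $\mc M$ is continuous with deterministic quadratic variation. By L\'evy's theorem, its increment
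\[
\mc M_t-\mc M_s=\mc E_t(\varphi)-\mc E_s\big(e^{(t-s)\mc L}\varphi\big)
\]
is a centered Gaussian variable independent of $\{\mc E_r\,;\,r\le s\}$. Together with item (1) of Definition \ref{def:OU}, this gives \eqref{eq:cov}. It also shows, by induction on the number of distinct times, that every sum $\sum_j\mc E_{t_j}(\varphi_j)$ is centered Gaussian.

Conversely, let $\mc E$ be centered Gaussian with covariance \eqref{eq:cov}. Item (1) is clear. Let $\varphi_t$ and $\mc M$ be as in item (2). For $r\le t$,
\[
\tfrac d{dt}\big(e^{(t-r)\mc L}\varphi_t,\psi\big)=\big(e^{(t-r)\mc L}(\partial_t+\mc L)\varphi_t,\psi\big).
\]
Integrating, we get $\bb E[(\mc M_t-\mc M_s)\mc E_r(\psi)]=0$ for $r\le s\le t$. All these variables being jointly Gaussian, the increments of $\mc M$ are independent of the past. So $\mc M$ is a continuous martingale with $\langle\mc M\rangle_t=\bb E[\mc M_t^2]$.

To compute this variance, observe that $\mc M_{s+\delta}-\mc M_s$ differs from $\mc E_{s+\delta}(\varphi_s)-\mc E_s(\varphi_s)$ by $\mc O(\delta)$ in $\bb L^2(\bb P)$. By \eqref{eq:cov}, the latter has variance $2\chi(\varphi_s-e^{\delta\mc L}\varphi_s,\varphi_s)$. Hence, uniformly in $s$,
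\[
\bb E\big[(\mc M_{s+\delta}-\mc M_s)^2\big]=2\chi\delta\,(\varphi_s,-\mc L^{\rm s}\varphi_s)+\mc O(\delta^{3/2}).
\]
Summing over a partition of $[0,t]$ whose mesh tends to zero, we obtain item (2). \qed

\end{document}
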